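\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfL}{\mathbf L^{\langle-\infty\rangle}}
\newcommand{\bfNK}{\mathbf{NK}}
\newcommand{\bfWh}{\mathbf{Wh}}
\newcommand{\Linf}{L^{\langle-\infty\rangle}}
\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\calg}{\mathcal G}
\newcommand{\calh}{\mathcal H}
\newcommand{\calm}{\mathcal M}
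\newcommand{\cals}{\mathcal S}
\newcommand{\calu}{\mathcal U}
\newcommand{\calw}{\mathcal W}
\newcommand{\calfin}{\mathcal{FIN}}
\newcommand{\calvcyc}{\mathcal{VCY}}
\newcommand{\calmicyc}{\mathcal{MICY}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\UNil}{\operatorname{UNil}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\NK}{N\!K}
\newcommand{\pt}{\{\bullet\}}
\newcommand{\eub}[1]{\underline{E}#1}
\newcommand{\edub}[1]{\underline{\underline{E}}#1}

\begin{document}

\title{A short proof of the L\"uck--Rosenthal decompositions in the $K$- and
$L$-theory of hyperbolic and virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We simplify the proof of the decompositions, due to L\"uck and Rosenthal, of the
algebraic $K$- and $L$-groups of $RG$ for hyperbolic and for virtually abelian
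groups $G$. We start, as they do, from the Farrell--Jones Conjecture. An Euler
characteristic for trees then replaces the splitting theorem of Bartels, and a
check of fixed sets replaces the construction of classifying spaces. In
$L$-theory the hypothesis on negative $K$-groups is no longer needed.
\\[2mm]
Key words: Assembly maps, Nil-groups, hyperbolic groups, groups acting on trees.\\
Mathematics Subject Classification 2020: 19D50, 19D35, 19G24, 20F67.
\end{abstract}

\section*{Introduction}

The purpose of this note is to give a simpler proof of the main theorem of
L\"uck and Rosenthal~\cite{LR}. It says that for a hyperbolic group $G$ and any
ring $R$,
\[
K_n(RG)\;\cong\; H_n^G(\eub G;\bfK_R)\oplus\bigoplus_V H_n^V(\eub V\to\pt;\bfK_R),
\]
where $V$ runs through the maximal infinite virtually cyclic subgroups up to
conjugacy. The same holds in $L$-theory, in~\cite{LR} under a condition on
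negative $K$-groups. Our method also gives their formulas for virtually abelian
groups, which take up most of the proofs in~\cite{LR}.

The Farrell--Jones Conjecture, a deep theorem for these groups, identifies the
$K$- and $L$-groups of $RG$ with the equivariant homology of $\edub G$. We quote
it, exactly as~\cite{LR} does; the task is to compute this homology.
In~\cite{LR} the computation rests on two further theorems. One is the
construction of $\edub G$ from $\eub G$ by L\"uck and Weiermann~\cite{LW}. The
other is the theorem of Bartels~\cite{Bar} that the homology of $\eub G$ splits
off. Its proof uses continuously controlled algebra, homotopy fixed points and
the compatibility of $K$-theory with infinite products, and the last of these
is the source of the extra condition in $L$-theory. L\"uck and
Steimle~\cite{LS} later derived the $K$-theoretic splitting from a twisted
Bass--Heller--Swan theorem for additive categories.

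We use none of these results. The proof for hyperbolic groups has two steps.
\begin{enumerate}
\item The relative term can be computed on any $G$-set in which each infinite
virtually cyclic subgroup has exactly one fixed point
(Lemma~\ref{lem:fixed}). The pairs of endpoints of axes form such a set. Hence
a splitting is needed only for virtually cyclic groups.
\item These groups act on a line. For any group acting on a tree, the expression
``all vertices minus all edges'' can be given a meaning, and it splits the
assembly map of the tree (Proposition~\ref{pro:tree}).
\end{enumerate}
The second step treats $K$- and $L$-theory, and both types of virtually cyclic
groups, at once. Beyond formal properties it needs only the fibration sequence
of a Karoubi filtration, which is also one of the ingredients of~\cite{Bar}.
For an extension $1\to A\to G\to Q\to1$ in which $Q$ acts freely on
$A\setminus\{0\}$, the $K$-theory computation reduces to the fact that $Q$
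permutes the primitive vectors of $A$ freely. The analysis of normalizers and
Weyl groups in~\cite{LR} drops out.

Several of the ideas have a history. Lemma~\ref{lem:fixed} is the usual isotropy
separation argument of equivariant topology; it is a homological counterpart of
the pushouts in~\cite{LW} and, for hyperbolic groups, in Juan-Pineda and
Leary~\cite{JL}. The statement of Proposition~\ref{pro:tree} goes back in
essence to Waldhausen~\cite{Wal} and Cappell~\cite{Cap}; see
also~\cite[Lemma~3.1]{DQR} and, for virtually cyclic groups,
Rosenthal~\cite{Ros}. Our proof of it is an algebraic form of the dual Dirac
method of operator $K$-theory. It borrows the bijection between edges and
vertices from Julg and Valette~\cite{JV} and the eventually constant functions
from Pimsner~\cite{Pim}. The $K$-theory of $R[\IZ^d]$ is due to
Davis~\cite{Dav} (see also~\cite{HW}), and our spectral sequence for $Q$ extends
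the one he uses for the infinite dihedral group~\cite[Theorem~5]{Dav}. Maximal
infinite dihedral subgroups index $\UNil$-terms already in Connolly, Davis and
Khan~\cite{CDK}.

The theorems are stated in Section~\ref{sec:statements}.
Section~\ref{sec:background} lists the results that we quote, and
Section~\ref{sec:proofs} gives the proofs. The argument for hyperbolic groups
occupies Subsections~\ref{sub:tree}--\ref{sub:hyp}.

\tableofcontents

\section{Statement of Results}\label{sec:statements}

Throughout, $n\in\IZ$ is arbitrary and $R$ is an associative ring with unit,
equipped with an involution in the case of $L$-theory. We use non-connective
$K$-theory and quadratic $L$-theory with decoration $\langle-\infty\rangle$. The
homology of a map is the reduced homology of its mapping cone. Put
\begin{align*}
\Wh_n(G;R)&=H_n^G(EG\to\pt;\bfK_R),\\
\cals_n(G;R)&=H_n^G(EG\to\pt;\bfL_R),\\
\UNil_n(D_\infty;R)&=H_n^{D_\infty}(\eub{D_\infty}\to\pt;\bfL_R).
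\end{align*}
The last two groups carry additional superscripts in~\cite{LR}. Let $\bfNK(R)$
be the homotopy fiber of the map $\bfK(R[t])\to\bfK(R)$ given by $t\mapsto0$.
Its homotopy groups are the Bass Nil-groups $\NK_n(R)$, which vanish for regular
$R$. We abbreviate
\[
N_n(d;R)=\bigoplus_{i=0}^{d-1}\NK_{n-i}(R)^{\binom{d-1}{i}} .
\]

\subsection{Hyperbolic groups}

\begin{theorem}[Hyperbolic groups]\label{the:hyp}
Let $G$ be hyperbolic, and let $\calm$ contain one subgroup from each conjugacy
class of maximal infinite virtually cyclic subgroups. Then there are
isomorphisms
\begin{align*}
H_n^G(\eub G;\bfK_R)\oplus\bigoplus_{V\in\calm}H_n^V(\eub V\to\pt;\bfK_R)
&\xrightarrow{\cong}K_n(RG),\\
H_n^G(\eub G;\bfL_R)\oplus\bigoplus_{V\in\calm}H_n^V(\eub V\to\pt;\bfL_R)
&\xrightarrow{\cong}\Linf_n(RG),
\end{align*}
which restrict to the assembly maps on the first summands.
\end{theorem}

In~\cite{LR} the second isomorphism requires an $n_0$ with $K_m(RV)=0$ for all
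$m\le n_0$ and all virtually cyclic $V\subseteq G$. We do not assume this,
either here or in Theorem~\ref{the:freeL}.

\begin{theorem}[Torsion-free hyperbolic groups]\label{the:tf}
If $G$ is also torsion-free, then
\[
K_n(RG)\cong H_n(BG;\bfK(R))\oplus\bigoplus_{V\in\calm}\NK_n(R)^2,
\qquad
\Linf_n(RG)\cong H_n(BG;\bfL(R)).
\]
\end{theorem}

\subsection{Finitely generated free abelian groups}

For $A\cong\IZ^d$ we write $\calmicyc(A)$ for the set of its maximal infinite
cyclic subgroups.

\begin{theorem}[$\IZ^d$]\label{the:Zd}
For $A\cong\IZ^d$ we have
$\Wh_n(A;R)\cong\bigoplus_{C\in\calmicyc(A)}N_n(d;R)^2$ and
\[
K_n(RA)\cong\Wh_n(A;R)\oplus\bigoplus_{i=0}^dK_{n-i}(R)^{\binom di},
\qquad
\Linf_n(RA)\cong\bigoplus_{i=0}^d\Linf_{n-i}(R)^{\binom di}.
\]
\end{theorem}

\subsection{Virtually finitely generated abelian groups}\label{sub:va}

Let $1\to A\to G\to Q\to1$ be exact, with $A\cong\IZ^d$ and $Q$ finite, so that
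$Q$ acts on $A$ by conjugation. Let $J$ represent the conjugacy classes of
non-trivial maximal finite subgroups of $G$, and let $I$ represent the
$Q$-orbits in $\calmicyc(A)$. Denote the stabilizer of $C$ in $Q$ by $Q_C$, and
put $I_k=\{C\in I\mid |Q_C|=k\}$. For $C\in I_2$, let $J_C$ represent the
conjugacy classes of maximal finite subgroups of $N_GC/C$.

\begin{theorem}[$K$-theory, free conjugation action]\label{the:freeK}
Suppose that $Q$ acts freely on $A\setminus\{0\}$.
\begin{enumerate}
\item The inclusions of subgroups induce an isomorphism
\[
\Bigl(\bigoplus_{F\in J}\Wh_n(F;R)\Bigr)\oplus
\bigl(\IZ\otimes_{\IZ Q}\Wh_n(A;R)\bigr)\xrightarrow{\cong}\Wh_n(G;R).
\]
\item We have
$\displaystyle\IZ\otimes_{\IZ Q}\Wh_n(A;R)\cong
\bigoplus_{C\in I_1}N_n(d;R)^2\oplus\bigoplus_{C\in I_2}N_n(d;R)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[$L$-theory, free conjugation action]\label{the:freeL}
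Suppose that $Q$ acts freely on $A\setminus\{0\}$. Then
\[
\cals_n(G;R)\cong\bigoplus_{F\in J}\cals_n(F;R)\oplus
\bigoplus_{C\in I_2}\bigoplus_{H\in J_C}\UNil_n(D_\infty;R).
\]
The second sum is empty if $|Q|$ is odd.
\end{theorem}

\begin{theorem}[Quotient of prime order]\label{the:p}
Let $Q=\IZ/p$ for a prime $p$, with any action on $A$, and let $e$ be the rank
of $A_0=A^Q$.
\begin{enumerate}
\item If $R$ is regular, then
\[
\Wh_n(G;R)\cong\bigoplus_{H\in J}\Bigl(\bigoplus_{i=0}^e\Wh_{n-i}(H;R)^{\binom ei}
\oplus\bigoplus_{C\in\calmicyc(A_0)}N_n(e;RH)^2\Bigr).
\]
\item If $p$ is odd, then
$\displaystyle\cals_n(G;R)\cong\bigoplus_{H\in J}\bigoplus_{i=0}^e\cals_{n-i}(H;R)^{\binom ei}$.
\end{enumerate}
\end{theorem}

We do not treat the variant of Theorem~\ref{the:p}~(ii) for $R=\IZ$ and other
decorations that is stated in~\cite{LR}.

\section{Background}\label{sec:background}

\subsection{Families and equivariant homology}

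A family is a set of subgroups of $G$ closed under conjugation and passage to
subgroups. Its classifying space $E_\calf=E_\calf(G)$ is a $G$-$CW$-complex whose
$H$-fixed set is contractible for $H\in\calf$ and empty otherwise. The families
$\calfin$ of finite and $\calvcyc$ of virtually cyclic subgroups give $\eub G$
and $\edub G$. An infinite virtually cyclic group maps with finite kernel onto
$\IZ$ (type~I) or onto $D_\infty$ (type~II). The finite subgroups and those of
type~I form the family $\calvcyc_I$.

Let $\bfE$ stand for $\bfK$ or $\bfL$. For a $G$-$CW$-complex $X$, let
$\bfH^G(X)$ be the spectrum of Davis and L\"uck~\cite{DL} with homotopy groups
$\calh_n^G(X)=H_n^G(X;\bfE_R)$. Thus $\calh_n^G(G/H)=\pi_n\bfE(RH)$. The
induction structure~\cite[Section~6]{LRe} gives
$\calh_n^G(G\times_HX)\cong\calh_n^H(X)$ and, for a $C$-$CW$-complex $Z$ and any
group $D$, a natural isomorphism
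\begin{equation}\label{eq:ind}
\calh_n^{C\times D}(Z\times ED)\cong\calh_n^C(Z\times BD)=H_n\bigl(BD;\bfH^C(Z)\bigr).
\end{equation}
If $D\cong\IZ^k$, then $BD$ is a torus and is stably a wedge of spheres. So for
every spectrum $\mathbf F$,
\begin{equation}\label{eq:torus}
H_n(BD;\mathbf F)\cong\bigoplus_{i=0}^k\pi_{n-i}(\mathbf F)^{\binom ki}.
\end{equation}
We freely use two standard facts. A $G$-map of $G$-$CW$-complexes that is a
homotopy equivalence on all fixed sets is a $G$-homotopy equivalence. A
transformation of $G$-homology theories that is bijective on the orbits of $X$
is bijective on $X$.

\subsection{The Farrell--Jones Conjecture and virtually cyclic subgroups}

\begin{theorem}[{\cite{BLR,BL,Qui,BFL}}]\label{the:FJ}
If $G$ is hyperbolic or virtually finitely generated abelian, then
$\calh_*^G(\edub G)\to\calh_*^G(\pt)$ is bijective, in $K$-theory and in
$L$-theory.
\end{theorem}

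\begin{theorem}[{\cite[Chapter~8]{GH}}]\label{the:boundary}
Let $g$ be an element of infinite order in a hyperbolic group $G$. Then the set
$\Fix(g)$ of its fixed points in $\partial G$ has two elements, and the
stabilizer of this set in $G$ is virtually cyclic.
\end{theorem}

The following facts are also inputs in~\cite{LR}. They play no role in the proof
of Theorem~\ref{the:hyp}.

\begin{theorem}\label{the:vc}
Let $V$ be an infinite virtually cyclic group.
\begin{enumerate}
\item\label{vc:K} $H_*^V(E_{\calvcyc_I}(V)\to\pt;\bfK_R)=0$
\textup{(\cite[Corollary~1.2]{DQR}, \cite{DKR})}.
\item\label{vc:L} If $V$ is of type~I, then $H_*^V(\eub V\to\pt;\bfL_R)=0$
\textup{(\cite[Lemma~4.2]{Lue})}.
\item\label{vc:BHS} Let $V$ be infinite cyclic with generator $v$, and let
$\bfWh(V)$ be the cofiber of $\bfH^V(EV)\to\bfK(RV)$. The ring maps
$R[t]\to RV$ given by $t\mapsto v^{\pm1}$ induce a weak equivalence
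$\bfNK(R)\vee\bfNK(R)\to\bfWh(V)$ \textup{(the Bass--Heller--Swan theorem;
see \cite[Section~4]{LS} for this form)}.
\end{enumerate}
\end{theorem}

\subsection{Coefficients in categories}

The functor $\bfE$ is defined on small additive categories (with involution).
We apply it to $\IZ$-linear categories by first adjoining finite direct sums,
and we suppress this step in the notation. It preserves equivalences, finite
products and directed colimits, and a direct sum of functors induces the sum of
the maps on homotopy groups.

A full additive subcategory $\cala\subseteq\calu$ is a \emph{Karoubi filtration}
if each object $U$ of $\calu$ has a directed family of decompositions
$U=A_\alpha\oplus U_\alpha$ with $A_\alpha\in\cala$, compatible with direct
sums, such that every morphism between $U$ and an object of $\cala$, in either
direction, factors through the summand $A_\alpha$ for some $\alpha$. In
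$L$-theory we require $\cala$ and the decompositions to be compatible with the
involution. The quotient $\calu/\cala$ is obtained by dividing out the morphisms
that factor through $\cala$.

\begin{theorem}[{\cite[Theorem~1.28 and Section~4]{CP}, \cite[Theorem~5.1]{BL}}]
\label{the:Karoubi}
For a Karoubi filtration, $\bfE(\cala)\to\bfE(\calu)\to\bfE(\calu/\cala)$ is a
homotopy fibration sequence.
\end{theorem}

Let $\calb$ be a $\IZ$-linear category with $G$-action and let $Z$ be a $G$-set.
The crossed product $\calb\rtimes Z$ has objects $(P,z)$ with $P\in\calb$ and
$z\in Z$. A morphism $(P,z)\to(P',z')$ is a finite formal sum
$\sum_{gz=z'}\phi_g\,g$ with $\phi_g\colon gP\to P'$. Composition and involution
are given by
\[
(\psi\,h)(\phi\,g)=(\psi\circ h(\phi))\,hg,\qquad
(\phi\,g)^*=g^{-1}(\phi^*)\,g^{-1}.
\]
This defines an $\Or(G)$-spectrum $\bfE_\calb(G/H)=\bfE(\calb\rtimes G/H)$;
compare~\cite{BR}. For $\calb=R$, a category with one object and trivial action,
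it is $\bfE_R$.

For a $G$-set $S$, let $R_S$ be the disjoint union of copies of $R$ indexed by
$S$. Then $R_S\rtimes Z=R\rtimes(S\times Z)$. Decomposing $S\times Z$ into
orbits, we see that
\begin{equation}\label{eq:RS}
\bfE_{R_S}\simeq\bfH^G(S\times-),\qquad\text{naturally in }S.
\end{equation}
For any $G$-$CW$-complex $Y$, the $G$-homology theory of the $\Or(G)$-spectrum
$\bfH^G(Y\times-)$ is $X\mapsto\calh_*^G(Y\times X)$. This is a formal property
of balanced smash products~\cite[Lemma~2.3]{Bar}.

\section{Proofs of Results}\label{sec:proofs}

\subsection{An Euler characteristic for trees}\label{sub:tree}

\begin{proposition}\label{pro:tree}
Let a group $G$ act without inversions on an infinite tree $T$. Then the map
$a\colon T\to\pt$ induces a split injection $\calh_n^G(T)\to\calh_n^G(\pt)$.
\end{proposition}

\begin{proof}
We shall construct a transformation of $G$-homology theories
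\[
\chi_X\colon\calh_n^G(X)\to\calh_n^G(T\times X)
\]
that is bijective for $X=G/H$ whenever $H$ fixes a vertex. This suffices.
Indeed, $\chi_T$ is then bijective. The map $\id\times a\colon T\times T\to T$
is a $G$-homotopy equivalence, because every fixed set of $T$ is empty or
contractible. Hence $\chi_{\pt}\circ a_*=(\id\times a)_*\circ\chi_T$ is
bijective.

\smallskip\noindent\emph{Step 1: Three categories.}
Let $T_0$ be the set of vertices, $T_1$ the set of edges, and $T_{01}$ the set of
pairs $(w,e)$ with $w$ an endpoint of $e$. Then $T$ is the double mapping
cylinder of the projections
$T_0\xleftarrow{p_0}T_{01}\xrightarrow{p_1}T_1$. For a vertex $v$ put
\[
U_v=\{(w,e)\in T_{01}\mid e\text{ separates }w\text{ from }v\}.
\]
We have $gU_v=U_{gv}$. The sets $U_v$ and $U_{v'}$ differ only over the finitely
many edges between $v$ and $v'$. The projections restrict to bijections
\begin{equation}\label{eq:JV}
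T_0\setminus\{v\}\xleftarrow{\cong}U_v\xrightarrow{\cong}T_1 .
\end{equation}

Call the cofinite subsets of $T_0$, of $T_1$, and of the sets $U_v$
\emph{large}. For $i\in\{0,1,01\}$ define a $G$-category $\calb_i$ as follows.
Its objects are the one-point subsets and the large subsets of $T_i$. A morphism
$P\to P'$ is a function $T_i\to R$ that vanishes outside $P\cap P'$ and is
constant on $P\cap P'$ apart from finitely many points. Composition is pointwise
multiplication. The involution fixes the objects and acts pointwise on
morphisms.

The projections induce $G$-functors $\calb_0\leftarrow\calb_{01}\to\calb_1$,
which send an object to its image and a function to its sum over the fibers.
They respect composition because, by~\eqref{eq:JV}, $p_0$ and $p_1$ are
injective on every object of $\calb_{01}$.

The one-point sets span the subcategory $R_{T_i}$ of $\calb_i$. For large $P$
and finite $F\subset P$ we have
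\[
P=\Bigl(\bigoplus_{x\in F}\{x\}\Bigr)\oplus(P\setminus F).
\]
These decompositions make $R_{T_i}\rtimes Z\subseteq\calb_i\rtimes Z$ a Karoubi
filtration for every $G$-set $Z$, since a morphism to or from a one-point set
involves only finitely many points. A morphism $\sum\phi_g\,g$ factors through
the subcategory precisely when all $\phi_g$ have finite support. Any two large
subsets of $T_i$ are infinite and differ by a finite set, so a morphism between
them has a well-defined generic value in $R$. Let $\varepsilon$ be the functor
that sends one-point sets to $0$, large sets to $R$, and a morphism to its
generic value. It identifies the quotient category with $R\rtimes Z$, up to
equivalence. Theorem~\ref{the:Karoubi} gives fibration sequences of
$\Or(G)$-spectra
\begin{equation}\label{eq:fib}
\bfE_{R_{T_i}}\to\bfE_{\calb_i}\xrightarrow{\varepsilon}\bfE_R .
\end{equation}
The functors $p_0$ and $p_1$ give maps between these sequences, and these maps
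are the identity on $\bfE_R$.

\smallskip\noindent\emph{Step 2: The transformation $\chi$.}
Let $\bfP$ be the homotopy pushout of
$\bfE_{\calb_0}\leftarrow\bfE_{\calb_{01}}\to\bfE_{\calb_1}$. By~\eqref{eq:RS},
the homotopy pushout of the fibers in~\eqref{eq:fib} is $\bfH^G(T\times-)$. So
we obtain a natural long exact sequence
\[
\cdots\to\calh_n^G(T\times X)\xrightarrow{j}H_n^G(X;\bfP)
\xrightarrow{\varepsilon}\calh_n^G(X)\to\cdots .
\]
For $i=0,1$, the whole set $T_i$ is a $G$-invariant object of $\calb_i$. The
constant functions on it define a $G$-functor $R\to\calb_i$, and hence a natural
section $s_i$ of $\varepsilon$. Therefore $j$ is injective, and we can define
$\chi$ by
\[
j\circ\chi=s_0-s_1 .
\]
The same formula applies to pairs. Since $j$ is injective, $\chi$ is natural and
commutes with boundary maps.

\smallskip\noindent\emph{Step 3: Subgroups that fix a vertex.}
Let $X=G/H$, where $H$ fixes $v$. An $H$-invariant object $P$ of $\calb_i$
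defines a functor $RH\to\calb_i\rtimes G/H$, which sends $rh$ to the
endomorphism $(r\cdot1_P)\,h$ of $(P,eH)$. Let
$[P]\colon\calh_n^G(G/H)\to H_n^G(G/H;\bfP)$ be the induced map. In the pushout,
\eqref{eq:JV} gives $[T_0\setminus\{v\}]=[U_v]=[T_1]$. Thus
\[
s_0-s_1=[T_0]-[T_1]=[\{v\}]+[T_0\setminus\{v\}]-[T_1]=[\{v\}].
\]
This says that $\chi_{G/H}$ is induced by the map $G/H\to T\times G/H$,
$gH\mapsto(gv,gH)$. That map is a $G$-homotopy equivalence, since $\{v\}\to T$
is an $H$-homotopy equivalence.
\end{proof}

An infinite virtually cyclic group $V$ acts, through $\IZ$ or $D_\infty$, on the
line with vertex set $\frac12\IZ$. There are no inversions, and the line is a
model for $\eub V$. By the proposition and the long exact sequence,
\begin{equation}\label{eq:section}
\calh_n^V(\pt)\to\calh_n^V(\eub V\to\pt)\quad\text{has a section.}
\end{equation}

\subsection{Comparing fixed sets}

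For a family $\calf$ of subgroups of $G$, define a $G$-homology theory by
\[
\calw_n^\calf(X)=\calh_n^G(X\times E_\calf\to X).
\]
Its value on $G/H$ is $\calh_n^H(E_{\calf\cap H}(H)\to\pt)$, and the projection
$G/H\to\pt$ gives the map induced by the inclusion $H\subseteq G$. We omit
$\calf$ from the notation if it is the trivial family. So $\calw_n(G/H)$ is
$\Wh_n(H;R)$ or $\cals_n(H;R)$.

For $\calf\subseteq\calg$ we have $E_\calg\times E_\calf\simeq E_\calf$. The
maps $X\times E_\calf\to X\times E_\calg\to X$ therefore yield an exact sequence
\begin{equation}\label{eq:triple}
\cdots\to\calw_n^\calf(X\times E_\calg)\to\calw_n^\calf(X)\to\calw_n^\calg(X)\to\cdots .
\end{equation}
In particular one has the usual transitivity principle:
\begin{equation}\label{eq:trans}
\text{if }\calw_*^\calf(G/H)=0\text{ for all }H\in\calg,\text{ then }
\calw_*^\calf\xrightarrow{\cong}\calw_*^\calg .
\end{equation}

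\begin{lemma}\label{lem:fixed}
Let $\calf\subseteq\calg$ be families and let $f\colon X\to Y$ be a map of
$G$-$CW$-complexes. Suppose that $\calw_*^\calg$ vanishes on the orbits of $X$
and $Y$, and that $X^H\to Y^H$ is a homotopy equivalence for every
$H\in\calg\setminus\calf$. Then $f$ induces an isomorphism
$\calw_*^\calf(X)\to\calw_*^\calf(Y)$.
\end{lemma}

\begin{proof}
Let $Z$ be the mapping cone of $(E_\calf)_+\to(E_\calg)_+$.
By~\eqref{eq:triple} and the first hypothesis,
$\calw_n^\calf(X)\cong\calw_n^\calf(X\times E_\calg)\cong
\widetilde\calh_n^G(X_+\wedge Z)$, and likewise for $Y$. The space $Z^H$ is
contractible unless $H\in\calg\setminus\calf$. Hence
$X_+\wedge Z\to Y_+\wedge Z$ is a homotopy equivalence on every fixed set.
\end{proof}

\subsection{Hyperbolic groups}\label{sub:hyp}

\begin{proof}[Proof of Theorem~\ref{the:hyp}]
Let $X$ be the discrete $G$-set of all pairs $\Fix(g)\subseteq\partial G$ with
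$g$ of infinite order. By Theorem~\ref{the:boundary} its isotropy groups are
infinite virtually cyclic. An infinite virtually cyclic subgroup $V$ has a
normal infinite cyclic subgroup $\langle g\rangle$, so it preserves $\Fix(g)$.
Any pair preserved by $V$ is fixed pointwise by $g^2$, and so equals
$\Fix(g^2)=\Fix(g)$. Thus $X^V$ is one point. It follows that $x\mapsto G_x$ is
a bijection from $X$ to the set of maximal infinite virtually cyclic subgroups,
and that $X\cong\coprod_{V\in\calm}G/V$.

The theory $\calw_*^{\calvcyc}$ vanishes on the orbits of $X$ by definition, and
on $\pt$ by Theorem~\ref{the:FJ}. Lemma~\ref{lem:fixed} for $X\to\pt$ and
$\calfin\subseteq\calvcyc$ shows that the lower arrow in the commutative square
\[
\begin{array}{ccc}
\bigoplus_{V\in\calm}\calh_n^V(\pt)&\longrightarrow&\calh_n^G(\pt)\\[1mm]
\downarrow&&\downarrow\\[1mm]
\bigoplus_{V\in\calm}\calh_n^V(\eub V\to\pt)&\xrightarrow{\;\cong\;}&\calh_n^G(\eub G\to\pt)
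\end{array}
\]
is bijective. The left arrow has a section by~\eqref{eq:section}, hence so has
the right arrow. The long exact sequence of $\eub G\to\pt$ therefore breaks into
split short exact sequences, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:tf}]
Here $\eub G=EG$ and every $V\in\calm$ is infinite cyclic. Insert
Theorem~\ref{the:vc}~\ref{vc:L} and~\ref{vc:BHS} into Theorem~\ref{the:hyp}.
\end{proof}

\subsection{$K$- and $L$-theory of $\IZ^d$}

From now on $G$ is virtually finitely generated abelian, and so are all its
subgroups. Theorems~\ref{the:FJ} and~\ref{the:vc} together
with~\eqref{eq:trans} give
\begin{equation}\label{eq:van}
\calw_*^{\calvcyc}=0;\qquad
\calw_*^{\calvcyc_I}=0\ \text{ in $K$-theory};\qquad
\calw_*^{\calfin}\cong\calw_*^{\calvcyc_I}\ \text{ in $L$-theory}.
\end{equation}
This supplies the first hypothesis of Lemma~\ref{lem:fixed} below.

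Let $A\cong\IZ^d$. Call $v\in A$ \emph{primitive} if $C=\langle v\rangle$ lies in
$\calmicyc(A)$. Given a complement $D$, so that $A=C\times D$, the ring map
$t\mapsto v$ and~\eqref{eq:ind} define
\[
\nu_{v,D}\colon H_n(BD;\bfNK(R))\to H_n(BD;\bfK(RC))\cong
H_n^A(E(A/C);\bfK_R)\to K_n(RA).
\]
By~\eqref{eq:torus} the source is isomorphic to $N_n(d;R)$. The construction
depends only on the triple $(A,v,D)$. Hence an automorphism $\alpha$ of $A$
carries the image of $\nu_{v,D}$ onto the image of $\nu_{\alpha v,\alpha D}$.

\begin{lemma}\label{lem:rays}
Choose any complement $D_C$ for each $C\in\calmicyc(A)$. Then the composite
\[
\bigoplus_{v\text{ primitive}}H_n(BD_{\langle v\rangle};\bfNK(R))
\xrightarrow{\;\nu\;}K_n(RA)\to\Wh_n(A;R)
\]
is bijective.
\end{lemma}

\begin{proof}
A non-trivial cyclic subgroup of $A$ lies in exactly one $C\in\calmicyc(A)$. So
its fixed set in $X=\coprod_CE(A/C)$ is contractible. Lemma~\ref{lem:fixed} for
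$X\to\pt$ and $\{1\}\subseteq\calvcyc$ gives
$\bigoplus_C\calw_n(E(A/C))\cong\Wh_n(A;R)$. By~\eqref{eq:ind}, applied to
$EC\to\pt$, the summand for $C$ is $H_n(BD_C;\bfWh(C))$. By
Theorem~\ref{the:vc}~\ref{vc:BHS} this is the direct sum of the two copies of
$H_n(BD_C;\bfNK(R))$ that belong to the two generators of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Zd}]
Lemma~\ref{lem:rays} computes $\Wh_n(A;R)$ and provides a section of
$K_n(RA)\to\Wh_n(A;R)$. For $G=A$ we have $\calfin=\{1\}$ and
$\calvcyc_I=\calvcyc$, so $\cals_*(A;R)=0$ by~\eqref{eq:van}. Now use the long
exact sequence of $EA\to\pt$ and~\eqref{eq:torus}.
\end{proof}

\subsection{Virtually finitely generated abelian groups}

We return to the notation of Subsection~\ref{sub:va}.

\subsubsection{Free conjugation actions}

\begin{lemma}[{compare~\cite[Lemma~6.3]{LSt}}]\label{lem:groups}
Suppose that $Q$ acts freely on $A\setminus\{0\}$.
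\begin{enumerate}
\item\label{g:S} In the $G$-set $S=\coprod_{F\in J}G/F$, every non-trivial
finite subgroup has exactly one fixed point.
\item\label{g:I} Every element outside $A$ has finite order, and every subgroup
of type~I lies in $A$.
\item\label{g:Q} For $C\in\calmicyc(A)$, the group $Q_C$ has order at most two,
and a non-trivial element of it acts on $A$ as $-\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^2(Q;A\otimes\IR)=0$, the translation action of $A$ on $A\otimes\IR$
extends to an affine action of $G$ whose linear part is the conjugation action.
Its isotropy groups meet $A$ trivially, so they are finite. The linear part of
an element outside $A$ does not have the eigenvalue $1$. Such an element
therefore has exactly one fixed point, and has finite order. A finite subgroup
fixes the barycenter of any of its orbits, so a non-trivial one fixes exactly
one point. Consequently the points with non-trivial isotropy correspond
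bijectively to the non-trivial maximal finite subgroups, and they form a copy of
$S$. This proves~\ref{g:S}. For~\ref{g:I}, it remains to note that a group of
type~I is generated by its elements of infinite order.

Finally, $Q_C$ embeds into $\operatorname{aut}(C)=\{\pm1\}$. If $q\in Q_C$ is
non-trivial and $a\in A$, then $q$ fixes $a+qa$. Hence $a+qa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:freeK}]
Let $X=S\amalg EQ$, where $G$ acts on $EQ$ through $Q$. By
Lemma~\ref{lem:groups}, the fixed set of a non-trivial finite subgroup is one
point of $S$, and the fixed set of a subgroup of type~I is $EQ$.
Lemma~\ref{lem:fixed} for $X\to\pt$ and $\{1\}\subseteq\calvcyc_I$ gives
\[
\Bigl(\bigoplus_{F\in J}\Wh_n(F;R)\Bigr)\oplus\calw_n(EQ)
\xrightarrow{\cong}\Wh_n(G;R).
\]
All orbits of $EQ$ are copies of $G/A$, so its skeletal filtration yields a
spectral sequence
\[
E^2_{i,j}=H_i\bigl(Q;\Wh_j(A;R)\bigr)\Longrightarrow\calw_{i+j}(EQ).
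\]
Here $Q$ acts through the automorphisms of $G/A$. These induce the conjugation
action on $K_j(RA)=\calh_j^G(G/A)$, and hence on its quotient $\Wh_j(A;R)$.

By Lemma~\ref{lem:groups}~\ref{g:Q}, the group $Q_C$ preserves every subgroup of
$A$. So we may choose the complements in Lemma~\ref{lem:rays} for $C\in I$ and
extend the choice by $D_{qC}=qD_C$. Then $q\in Q$ carries the summand of
$\Wh_j(A;R)$ indexed by $v$ onto the one indexed by $qv$. The action of $Q$ on
the primitive elements is free, with two orbits for each $C\in I_1$ and one for
each $C\in I_2$. Thus $\Wh_j(A;R)$ is induced from the trivial group. Its higher
homology vanishes, and its coinvariants are as stated in~(ii). The edge map
$\IZ\otimes_{\IZ Q}\Wh_n(A;R)\to\calw_n(EQ)$ is therefore bijective. It is
induced by the inclusion of an orbit $G/A$, and~(i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:freeL}]
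We use the sequence~\eqref{eq:triple} for $\{1\}\subseteq\calfin$,
\[
\cdots\to\calw_n(\eub G)\to\cals_n(G;R)\to\calw_n^{\calfin}(\pt)\to\cdots .
\]
By Lemma~\ref{lem:groups}~\ref{g:S}, a $G$-map $S\to\eub G$ is a homotopy
equivalence on the fixed sets of all non-trivial subgroups. So
Lemma~\ref{lem:fixed} identifies the first term with
$\bigoplus_{F\in J}\cals_n(F;R)$.

For the third term, let $X$ be the set of subgroups $M=C\langle g\rangle$ with
$C\in\calmicyc(A)$ and $g\in N_GC\setminus A$. Let $G$ act on $X$ by
conjugation. By Lemma~\ref{lem:groups}, such an element $g$ inverts $A$, and
$g^2=1$. Hence $M\cong D_\infty$ and $M\cap A=C$. Moreover $N_GM=M$. Indeed,
$N_GM\subseteq N_GC=A\langle g\rangle$, and for $a\in A$ the element
$aga^{-1}=a^2g$ lies in $M$ only if $a\in C$. The members of $X$ that contain
$C$ correspond to the subgroups of order two in $N_GC/C$. For $C\in I_2$ these
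are the maximal finite subgroups, because $A/C$ is torsion-free of index two.
So the orbits of $X$ are indexed by $\coprod_{C\in I_2}J_C$.

A subgroup $V$ of type~II is not contained in $A$, and it normalizes the unique
$C\in\calmicyc(A)$ that contains $V\cap A$. So $CV$ belongs to $X$ and is the
only member of $X$ containing $V$. As the members of $X$ are self-normalizing,
$X^V$ is one point. Lemma~\ref{lem:fixed} for $\calvcyc_I\subseteq\calvcyc$
and~\eqref{eq:van} now give
\[
\bigoplus_{C\in I_2}\bigoplus_{H\in J_C}\UNil_n(D_\infty;R)\cong
\calw_n^{\calfin}(X)\xrightarrow{\cong}\calw_n^{\calfin}(\pt).
\]
By~\eqref{eq:section} this isomorphism lifts to $\Linf_n(RG)$, and hence to
$\cals_n(G;R)$. So the sequence splits.
\end{proof}

\subsubsection{Quotients of prime order}

\begin{proof}[Proof of Theorem~\ref{the:p}]
We treat both parts together. Let $\calc$ be the family consisting of the
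trivial and the infinite cyclic subgroups. In both cases
$\calw_*\cong\calw_*^\calc$, by~\eqref{eq:trans} and
Theorem~\ref{the:vc}~\ref{vc:L} and~\ref{vc:BHS}. In both cases also
$\calw_*^{\calvcyc_I}=0$ by~\eqref{eq:van}, since for odd $p$ there are no
subgroups of type~II.

Every non-trivial finite subgroup of $G$ has order $p$. Let $X$ be the set of
these subgroups, with the conjugation action. A group
$V\in\calvcyc_I\setminus\calc$ contains a normal subgroup $H\in X$. If $V$ also
normalizes $H'\in X$, then $HH'$ is a finite group, so $H'=H$. Thus $X^V$ is one
point, and Lemma~\ref{lem:fixed} for $\calc\subseteq\calvcyc_I$ gives
\[
\bigoplus_{H\in J}\calw_n(G/N_GH)\xrightarrow{\cong}\calw_n(\pt).
\]
We have $G=AH$, and an element $a\in A$ normalizes $H$ precisely when
$[a,H]\subseteq A\cap H=\{1\}$. So $N_GH=H\times A_0$.

It remains to compute the homology of $EH\times EA_0\to\pt$ over the group
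$H\times A_0$. We factor this map through $EA_0$. By~\eqref{eq:ind}
and~\eqref{eq:torus}, the homology of $EH\times EA_0\to EA_0$ is
\[
\bigoplus_{i=0}^e\calh_{n-i}^H(EH\to\pt)^{\binom ei}.
\]
The homology of $EA_0\to\pt$ is $\Wh_n(A_0;RH)$ or $\cals_n(A_0;RH)$. This holds
because, for an $A_0$-set $Z$, the category $R\rtimes Z$ formed over
$H\times A_0$ equals the category $RH\rtimes Z$ formed over $A_0$. In $L$-theory
this term vanishes, as shown in the proof of Theorem~\ref{the:Zd}. In $K$-theory,
Lemma~\ref{lem:rays} for the ring $RH$ computes it and lifts it to
$K_n(R[H\times A_0])$. So the long exact sequence of the factorization splits,
and both formulas follow.
\end{proof}

\end{document}
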